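\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=27mm]{geometry}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\numberwithin{equation}{section}
\newcommand{\proof}{\noindent{\sc Proof.}\quad}
\newcommand{\qed}{\hfill$\Box$\vskip.2cm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pO}{\partial\Omega}
\newcommand{\bom}{\overline{\Omega}}
\newcommand{\io}{\int_\Omega}
\newcommand{\Li}{{L^\infty(\Omega)}}
\DeclareMathOperator{\osc}{osc}

\begin{document}
\title{A short proof of uniform stabilization near homogeneous states
in a haptotaxis model for oncolytic virotherapy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
This note is concerned with the no-flux problem for the haptotaxis system
\[
 \left\{\begin{array}{l}
 u_t=\Delta u-\nabla\cdot(u\nabla v)-\rho uz,\\[1mm]
 v_t=-(u+w)v,\\[1mm]
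 w_t=D_w\Delta w-w+uz,\\[1mm]
 z_t=D_z\Delta z-z-uz+\beta w,
 \end{array}\right.
\]
in a bounded planar domain, where $D_w,D_z,\beta>0$ and $\rho\ge0$.
Tao and Winkler have shown that if $0<\gamma<\frac1{(\beta-1)_+}$, then solutions
starting sufficiently close to $(\gamma,0,0,0)$ in $L^\infty$ converge uniformly to
$(u_\infty,0,0,0)$ for some constant $u_\infty>0$.

\smallskip\noindent
We give a short proof of their theorem in its full form. Beyond the known existence of
the solution, it needs only the scalar comparison principle and the Sobolev--Poincar\'e
inequality. In particular, no estimate for $\nabla v$ and no H\"older regularity theory
is involved.
\end{abstract}

\section{Introduction}

In oncolytic virotherapy a tumor is attacked by viruses which multiply inside cancer cells
and are set free when these cells die. Alzahrani, Eftimie and Trucu (\cite{AET}) have
proposed a family of models for the interplay of this process with cell migration through
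the extracellular matrix. A reduced version, without cell proliferation or matrix renewal,
is the problem
\begin{equation}\label{0}
 \left\{\begin{array}{ll}
 u_t=\Delta u-\nabla\cdot(u\nabla v)-\rho uz, & x\in\Omega,\ t>0,\\[1mm]
 v_t=-(u+w)v, & x\in\Omega,\ t>0,\\[1mm]
 w_t=D_w\Delta w-w+uz, & x\in\Omega,\ t>0,\\[1mm]
 z_t=D_z\Delta z-z-uz+\beta w, & x\in\Omega,\ t>0,\\[1mm]
 (\nabla u-u\nabla v)\cdot\nu=\frac{\partial w}{\partial\nu}
   =\frac{\partial z}{\partial\nu}=0,\quad & x\in\pO,\ t>0,\\[1mm]
 (u,v,w,z)(x,0)=(u_0,v_0,w_0,z_0)(x),\quad & x\in\Omega.
 \end{array}\right.
\end{equation}
Here $u$ and $w$ are the densities of uninfected and infected cancer cells, $v$ is that of
the matrix, and $z$ that of the virus. Throughout, $\Omega\subset\R^2$ is a bounded domain
with smooth boundary, $D_w$, $D_z$ and $\beta$ are positive, $\rho$ is nonnegative, and
$\overline\varphi:=\frac1{|\Omega|}\io\varphi$.

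The theory of (\ref{0}) is largely due to Tao and Winkler. Classical solutions exist
globally (\cite{TWex}), and they are bounded if $\beta<1$ (\cite{TWbd}), but unbounded if
$\rho=0$, $\beta>1$ and $\overline u_0>\frac1{\beta-1}$ (\cite{TWmass}). In \cite{TW} the
same authors showed that near each homogeneous state below this threshold, solutions
stabilize uniformly.

The obstacle to uniform convergence is that $v$ does not diffuse, so that the drift
$\nabla v$ in the first equation is not smoothed. In \cite{TW}, boundedness is first
obtained by comparison in a nonlinear cooperative system of three equations, and
convergence of $u$ in $L^2(\Omega)$ is imported from \cite{TWbd}. Three coupled
differential inequalities then bound $\nabla v$ in $L^4(\Omega)$, whereupon parabolic
H\"older theory (\cite{PV}) and interpolation lead to convergence in $\Li$. The situation
is similar for relatives of (\ref{0}) with logistic growth: the main theorem of
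\cite{Chen} gives convergence of $u$ in $L^p(\Omega)$ for finite $p$, and the uniform
convergence proved in \cite{WX} again passes through $L^4$ estimates for $\nabla v$.

\medskip\noindent
{\bf Main result.}\quad
Our aim is to prove the theorem of \cite{TW} without any of these steps. We keep the
standing hypotheses of that paper, namely
\begin{equation}\label{init}
 \left\{\begin{array}{l}
 u_0,v_0,w_0,z_0\in C^{2+\vartheta}(\bom)\mbox{ for some $\vartheta\in(0,1)$, and }
   \sqrt{v_0}\in W^{1,2}(\Omega),\\[1mm]
 \mbox{all four functions are nonnegative and have zero normal derivative on $\pO$,}\\[1mm]
 \mbox{none of $u_0$, $w_0$, $z_0$ vanishes identically,}
 \end{array}\right.
\end{equation}
and we read a positive number divided by zero as $\infty$.

\begin{theo}[{\cite[Theorem 1.1]{TW}}]\label{main}
Let $\beta>0$, $\gamma\in(0,\frac1{(\beta-1)_+})$ and $M>0$. Then there is
$\eps=\eps(\beta,\gamma,M)>0$ for which the following holds. If $\rho\ge0$, and if the
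initial data satisfy (\ref{init}) and
\begin{equation}\label{i1}
 \|u_0-\gamma\|_\Li<\eps,\qquad \|v_0\|_\Li<\eps
\end{equation}
as well as
\begin{equation}\label{i2}
 \|w_0\|_\Li<\min\Big\{\frac\eps\rho,M\Big\},\qquad
 \|z_0\|_\Li<\min\Big\{\frac\eps\rho,M\Big\},
\end{equation}
then with some constant $u_\infty>0$, the solution of (\ref{0}) satisfies
\begin{equation}\label{conv}
 (u,v,w,z)(\cdot,t)\to(u_\infty,0,0,0)\quad\mbox{in }(\Li)^4
 \qquad\mbox{as }t\to\infty.
\end{equation}
If $\rho=0$, then $u_\infty=\overline u_0$, and $(\gamma,0,0,0)$ is asymptotically stable
in the sense that it is Lyapunov stable in $(\Li)^4$ and all the above solutions tend to
$(\overline u_0,0,0,0)$.
\end{theo}

\noindent
{\bf Organization of the paper.}\quad
The function $a:=ue^{-v}$ solves a diffusion equation with a source $f$, and by comparison
its range can spread in either direction by no more than the time integral of $\|f\|_\Li$
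(Lemma \ref{range}). We use this fact twice. In Section \ref{sec3} it closes a continuation
argument which keeps $u$ near $\gamma$ and makes $v,w,z$ and $f$ decay exponentially. In
Section \ref{sec4} it reduces uniform convergence to finding \emph{one} sequence of times
along which the oscillation of $a$ tends to zero. Such a sequence exists because
$\nabla\cdot(e^v\nabla a)$ is square integrable over $\Omega\times(0,\infty)$
(Lemma \ref{energy}), and because at each fixed time its $L^2$ norm controls the
oscillation of $a$, however large $\nabla v$ may be (Lemma \ref{oscil}).

The separate ingredients have precedents. The substitution $a=ue^{-v}$ is standard
(\cite{FFH}, \cite{FT}). The idea of a continuation argument with spatially constant,
exponentially decaying barriers for $(w,z)$, including the choice of their ratio $K$,
comes from \cite{TW}. We shorten it by placing a two-sided bound for $u$ in the
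continuation hypothesis, which makes every comparison scalar and linear. The energy
computation in Lemma \ref{energy} is known too, see e.g.\ \cite[Lemma 4.5]{Chen}, where it
provides compactness in $L^2(\Omega)$. Lemma \ref{oscil} is a Neumann version of
Stampacchia's classical estimate (\cite{St}), which we prove by the level set device found
in \cite{HS} and \cite[Chapter 2]{LU}. Our contribution is the observation that these two
lemmas, combined with comparison, replace both the $L^2$ stabilization argument and the
regularity analysis in \cite{TW}.

\section{Preliminaries. Global existence and a comparison estimate}

The only result on (\ref{0}) that we quote is the existence theorem of \cite{TWex}, in the
form in which it also underlies \cite{TW}. It supplies the solution to which
Theorem \ref{main} refers, and contains no bound that is uniform in time.

\begin{lem}[\cite{TWex}]\label{exist}
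If (\ref{init}) holds, then (\ref{0}) has a unique global classical solution
$(u,v,w,z)\in(C^{2,1}(\bom\times[0,\infty)))^4$, and all its components are nonnegative.
\end{lem}

Given this solution, we put
\begin{equation}\label{af}
 a:=ue^{-v}\qquad\mbox{and}\qquad f:=a\cdot\big\{(u+w)v-\rho z\big\}.
\end{equation}
Since $\nabla u-u\nabla v=e^v\nabla a$ and $a_t=e^{-v}u_t-av_t$, we have
\begin{equation}\label{0a}
 a_t=e^{-v}\nabla\cdot(e^v\nabla a)+f\quad\mbox{in }\Omega\times(0,\infty),
 \qquad \frac{\partial a}{\partial\nu}=0\quad\mbox{on }\pO\times(0,\infty),
\end{equation}
and since $0\le1-e^{-v}\le v$,
\begin{equation}\label{ua}
 0\le u-a\le uv\qquad\mbox{in }\bom\times[0,\infty).
\end{equation}

By the comparison principle we shall always mean the following standard fact
(\cite[Chapter 3]{PW}). Let $D>0$, $c\ge0$ and $b\in C^0(\bom\times[s,T];\R^2)$. If
$\varphi\in C^{2,1}(\bom\times[s,T])$ satisfies
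$\varphi_t\le D\Delta\varphi+b\cdot\nabla\varphi-c\varphi$, with
$\frac{\partial\varphi}{\partial\nu}=0$ on $\pO$ and $\varphi(\cdot,s)\le0$, then
$\varphi\le0$. For (\ref{0a}) this gives a bound in which the drift does not appear.

\begin{lem}\label{range}
Assume (\ref{init}). Then for all $x\in\bom$ and $t\ge s\ge0$,
\[
 \min_{\bom}a(\cdot,s)-\int_s^t\|f(\cdot,\tau)\|_\Li\,d\tau
 \ \le\ a(x,t)\ \le\
 \max_{\bom}a(\cdot,s)+\int_s^t\|f(\cdot,\tau)\|_\Li\,d\tau .
\]
\end{lem}
\proof
For fixed $s$, the two outer expressions are spatially constant sub- and supersolutions of
$a_t=\Delta a+\nabla v\cdot\nabla a+f$, and they enclose $a$ at $t=s$.
\qed

\section{Pointwise control of $u$ and exponential decay of $(v,w,z)$}\label{sec3}

The condition on $\gamma$ in Theorem \ref{main} says that $0<\gamma<\frac{\gamma+1}\beta$.
We fix $K=K(\beta,\gamma)\in(\gamma,\frac{\gamma+1}\beta)$, and then choose
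$\delta=\delta(\beta,\gamma)\in(0,\min\{1,\frac\gamma2\})$ so small that
\begin{equation}\label{K}
 (1+\delta)(\gamma+\delta)\le(1-\delta)K
 \qquad\mbox{and}\qquad
 \beta K\le1+\gamma-2\delta .
\end{equation}
With these constants, a single continuation argument yields all the pointwise information
we need.

\begin{lem}\label{decay}
Let $\beta>0$, $\gamma\in(0,\frac1{(\beta-1)_+})$ and $M>0$. Then there are $C>0$ and
$\eps_0>0$, depending only on $\beta,\gamma$ and $M$, with the following property. If
$\rho\ge0$, and if (\ref{init})--(\ref{i2}) hold with some $\eps\in(0,\eps_0]$, then in
$\bom\times[0,\infty)$ we have
\begin{equation}\label{d1}
 v\le\eps e^{-\delta t},\qquad w\le KBe^{-\delta t},\qquad z\le Be^{-\delta t},
\end{equation}
where $B:=\|z_0\|_\Li+\frac1K\|w_0\|_\Li$, as well as
\begin{equation}\label{d2}
 |f|\le C\eps e^{-\delta t}\qquad\mbox{and}\qquad |u-\gamma|\le C\eps\le\frac\gamma2 .
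\end{equation}
\end{lem}
\proof
We set
\[
 c_1:=2\gamma\Big\{2\gamma+(K+1)M+1+\frac1K\Big\},\qquad
 C:=1+4\gamma+\frac{c_1}\delta,\qquad \eps_0:=\frac\delta{2C}.
\]
Since $\eps<\delta$, $z_0\le B$ and $B>0$, by continuity
\[
 T:=\sup\Big\{\tau>0\ \Big|\ |u-\gamma|<\delta\mbox{ and }z<(1+\delta)Be^{-\delta t}
 \mbox{ in }\bom\times[0,\tau]\Big\}
\]
is a well-defined element of $(0,\infty]$. The following estimates refer to
$\bom\times[0,T)$, where in particular $\delta\le u\le2\gamma$.

First, $v_t\le-\delta v$, so that $v\le\eps e^{-\delta t}$. Next, by (\ref{K}),
\[
 w_t-D_w\Delta w+w=uz\le(1-\delta)KBe^{-\delta t}.
\]
The function $KBe^{-\delta t}$ solves the corresponding equation and $w_0\le KB$, whence
$w\le KBe^{-\delta t}$ by comparison. This, the inequality $u\ge\gamma-\delta$ and
(\ref{K}) give
\[
 z_t-D_z\Delta z+(1+\gamma-\delta)z\le\beta w\le(1+\gamma-2\delta)Be^{-\delta t},
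\]
and in the same way we obtain $z\le Be^{-\delta t}$.

Now (\ref{i2}) implies $KB\le(K+1)M$ and $\rho B\le(1+\frac1K)\eps$, so that
\[
 |f|\le u\cdot\big\{(u+w)v+\rho z\big\}\le c_1\eps e^{-\delta t}.
\]
By (\ref{ua}) we have $|u-a|\le2\gamma\eps$, and thus in particular
$|a(\cdot,0)-\gamma|\le(1+2\gamma)\eps$. Lemma \ref{range} with $s=0$ therefore shows that
\[
 |u-\gamma|\le|u-a|+|a-\gamma|
 \le2\gamma\eps+(1+2\gamma)\eps+\frac{c_1\eps}\delta=C\eps\le\frac\delta2 .
\]
If $T$ were finite, then the bounds $|u-\gamma|\le\frac\delta2$ and $z\le Be^{-\delta t}$
would extend to $t=T$, and both strict inequalities defining $T$ would persist beyond $T$.
Hence $T=\infty$, and since $c_1\le C$ and $\delta<\gamma$, the lemma is proved.
\qed

\section{An oscillation estimate. Proof of Theorem \ref{main}}\label{sec4}

It remains to show that $a$ approaches a constant. Because the weight $e^v$ does not
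increase in time, the Dirichlet integral associated with (\ref{0a}) obeys the same
inequality as it would for a fixed weight.

\begin{lem}\label{energy}
Assume (\ref{init}), and let $E(t):=\io e^v|\nabla a|^2$ and
$g:=\nabla\cdot(e^v\nabla a)$. Then $E\in C^1([0,\infty))$ and
\begin{equation}\label{E}
 E'(t)+\io e^{-v}g^2\le\io e^vf^2\qquad\mbox{for all }t>0.
\end{equation}
\end{lem}
\proof
Suppressing the variable $x$, for $s,t\ge0$ we integrate by parts to obtain
\[
 E(t)-E(s)=\io\big(e^{v(t)}-e^{v(s)}\big)|\nabla a(s)|^2
 -\io\big(a(t)-a(s)\big)\,\nabla\cdot\Big(e^{v(t)}\nabla\big(a(t)+a(s)\big)\Big).
\]
As $a$ and $v$ belong to $C^{2,1}(\bom\times[0,\infty))$, we may divide by $t-s$ and let
$s\to t$. This shows that $E$ has the continuous derivative
\[
 E'=\io e^vv_t|\nabla a|^2-2\io a_tg .
\]
Here $v_t\le0$, and $-2a_tg=-2e^{-v}g^2-2fg\le-e^{-v}g^2+e^vf^2$ by (\ref{0a}) and Young's
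inequality.
\qed

The quantity dissipated in (\ref{E}) controls the oscillation of $a$, where we write
$\osc\varphi:=\max_{\bom}\varphi-\min_{\bom}\varphi$. What matters in the following
elliptic inequality is that its constant is independent of the weight.

\begin{lem}\label{oscil}
There is $C_\Omega>0$, depending only on $\Omega$, such that
\begin{equation}\label{osc}
 \osc\varphi\le C_\Omega\|\nabla\cdot(\sigma\nabla\varphi)\|_{L^2(\Omega)}
\end{equation}
for all $\sigma\in C^1(\bom)$ with $\sigma\ge1$ and all $\varphi\in C^2(\bom)$ with
$\frac{\partial\varphi}{\partial\nu}=0$ on $\pO$.
\end{lem}
\proof
If $\psi\in W^{1,2}(\Omega)$ vanishes on a set of measure at least $\frac12|\Omega|$, then
$\|\overline\psi\|_{L^6(\Omega)}\le2^{-5/6}\|\psi\|_{L^6(\Omega)}$ by H\"older's
inequality. The Sobolev--Poincar\'e inequality
$\|\psi-\overline\psi\|_{L^6(\Omega)}\le c(\Omega)\|\nabla\psi\|_{L^2(\Omega)}$
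thus provides $c_1=c_1(\Omega)>0$ such that for all these $\psi$,
\begin{equation}\label{sob}
 \|\psi\|_{L^6(\Omega)}^2\le c_1\io|\nabla\psi|^2 .
\end{equation}
Let $A:=c_1\|\nabla\cdot(\sigma\nabla\varphi)\|_{L^2(\Omega)}$ and
$k_1:=\max_{\bom}\varphi$, and let $k_0\le k_1$ be a median of $\varphi$, so that both
$\{\varphi>k_0\}$ and $\{\varphi<k_0\}$ have measure at most $\frac12|\Omega|$. We claim
that
\begin{equation}\label{med}
 k_1-k_0\le7|\Omega|^{1/6}A,
\end{equation}
and in proving this we may assume that $k_0<k_1$. For $k\in[k_0,k_1)$ we put
\[
 \psi:=(\varphi-k)_+,\qquad \mu(k):=|\{\varphi>k\}|,\qquad
 m(k):=\io\psi=\int_k^{k_1}\mu(l)\,dl>0 .
\]
Then (\ref{sob}), an integration by parts and H\"older's inequality give
\[
 \|\psi\|_{L^6(\Omega)}^2\le c_1\io\sigma\nabla\varphi\cdot\nabla\psi
 =-c_1\io\psi\,\nabla\cdot(\sigma\nabla\varphi)
 \le A\|\psi\|_{L^2(\Omega)}\le A\mu(k)^{1/3}\|\psi\|_{L^6(\Omega)},
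\]
and hence
\begin{equation}\label{level}
 m(k)\le\mu(k)^{5/6}\|\psi\|_{L^6(\Omega)}\le A\mu(k)^{7/6}.
\end{equation}
Since $m$ is positive and Lipschitz continuous on $[k_0,k_1)$ with $m'=-\mu$ a.e., this
means that
\[
 1\le A^{6/7}m^{-6/7}\mu=-7A^{6/7}\big(m^{1/7}\big)'\qquad\mbox{a.e. in }(k_0,k_1).
\]
Integration yields $k_1-k_0\le7A^{6/7}m(k_0)^{1/7}$, and (\ref{med}) follows because
$m(k_0)\le A|\Omega|^{7/6}$ by (\ref{level}). Adding to (\ref{med}) the same estimate for
$-\varphi$ and its median $-k_0$, we obtain (\ref{osc}) with
$C_\Omega:=14c_1|\Omega|^{1/6}$.
\qed

The last two lemmas make $a$ almost constant at certain large times, and Lemma \ref{range}
keeps it so afterwards.

\begin{lem}\label{stab}
Under the assumptions of Lemma \ref{decay}, there is a constant $u_\infty\ge\frac\gamma2$
such that $u(\cdot,t)\to u_\infty$ in $\Li$ as $t\to\infty$.
\end{lem}
\proof
For $s\ge0$ let $I(s)$ be the smallest closed interval containing all values of $a$ on
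$\bom\times[s,\infty)$. By Lemma \ref{range}, (\ref{d2}) and Lemma \ref{oscil} with
$\sigma:=e^{v(\cdot,s)}$, its length satisfies
\begin{equation}\label{I}
 |I(s)|\le\osc a(\cdot,s)+2\int_s^\infty\|f(\cdot,\tau)\|_\Li\,d\tau
 \le C_\Omega\|g(\cdot,s)\|_{L^2(\Omega)}+\frac{2C\eps}\delta e^{-\delta s}.
\end{equation}
As $0\le v\le\eps$ and $|f|\le C\eps e^{-\delta t}$, integrating (\ref{E}) shows that
$\int_0^\infty\io g^2<\infty$. Hence the right-hand side of (\ref{I}) tends to zero along
some sequence $s_j\to\infty$. The compact intervals $I(s)$ are nested, so they shrink to a
point $u_\infty$, and
\begin{equation}\label{aI}
 \|a(\cdot,t)-u_\infty\|_\Li\le|I(t)|\to0\qquad\mbox{as }t\to\infty .
\end{equation}
By (\ref{ua}) and Lemma \ref{decay} we have $|u-a|\le2\gamma\eps e^{-\delta t}$ and
$u\ge\frac\gamma2$, which completes the proof.
\qed

All parts of the theorem are now at hand.

\medskip\noindent
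{\sc Proof} of Theorem \ref{main}.\quad
We take $\eps:=\eps_0(\beta,\gamma,M)$ from Lemma \ref{decay}. Then (\ref{conv}) follows
from (\ref{d1}) and Lemma \ref{stab}.

Let now $\rho=0$. Integrating the first equation in (\ref{0}) gives
$\io u(\cdot,t)=\io u_0$ for all $t>0$, so that $u_\infty=\overline u_0$. If moreover
$0<\eta\le\min\{\eps_0,M\}$, and if each component of the initial data differs from that
of $(\gamma,0,0,0)$ by less than $\eta$ in $\Li$, then Lemma \ref{decay} applies with
$\eta$ in place of $\eps$. It shows that $|u-\gamma|\le C\eta$, $v\le\eta$,
$w\le(K+1)\eta$ and $z\le(1+\frac1K)\eta$ for all times, which is Lyapunov stability.
\qed

\noindent
{\bf Remarks.}\quad
(i) The same estimates show that the convergence in (\ref{conv}) is exponential. Indeed, by
Lemma \ref{oscil},
\[
 E=-\io\Big(a-\min_{\bom}a\Big)g\le C_\Omega|\Omega|^{1/2}\io g^2 .
\]
For sufficiently small $\kappa\in(0,\delta)$, (\ref{E}) therefore implies
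$E'+2\kappa E+\frac12e^{-\eps}\io g^2\le e^\eps\io f^2$, so that
$\int_0^\infty e^{2\kappa t}\io g^2<\infty$ by (\ref{d2}). Hence
$\int_0^\infty e^{2\kappa s}|I(s)|^2ds<\infty$ by (\ref{I}). As $|I(s)|$ is nonincreasing,
restricting this integral to $(t-1,t)$ gives $|I(t)|=O(e^{-\kappa t})$, and (\ref{aI})
yields $\|u(\cdot,t)-u_\infty\|_\Li=O(e^{-\kappa t})$.

(ii) Outside Lemma \ref{exist}, the dimension has entered only through the embedding
$W^{1,2}(\Omega)\hookrightarrow L^6(\Omega)$. Theorem \ref{main} thus remains true in
smoothly bounded domains of $\R^3$ for every nonnegative solution in
$(C^{2,1}(\bom\times[0,\infty)))^4$. We make no claim about the existence of such solutions.

\end{document}
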